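\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\MT}{MT}

\begin{document}

\title[The twisted mean value of symmetric square $L$-functions]{On the error term in the twisted mean value of symmetric square $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the first moment of central values of symmetric square $L$-functions of a single weight $2k$, twisted by $\lambda_f(l^2)$. Balkanova and Frolenkov bounded its error term by $l^{5/6+\epsilon}k^{-1/2}$, and by $l^{1/2+\epsilon}k^{-1/2}$ on the Lindel\"of hypothesis. Without any hypothesis, we lower the exponent $5/6$ to $3/4$ for all $l$ and to $1/2$ for almost all $l$, uniformly in $k$. We show that $1/2$ is optimal: for every large $l$ the error term is $\gg l^{1/2}k^{-1/2}\log l$ for infinitely many $k$. For almost all $k$ we prove the asymptotic formula for all $l\le k^{4/7-\epsilon}$ at once, which exceeds the conditional range $l\le k^{1/2-\epsilon}$. Finally, we show that the asymptotic formula does not hold uniformly for $l\le k^{5/6}$.
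\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Most applications of moments of $L$-functions require a twist by a Hecke eigenvalue, and their strength depends on how large the twist may be. It is therefore natural to ask for the true dependence of the error term on the twist.

For symmetric square $L$-functions of a single large weight, the untwisted first moment is known with a negligible error, see \cite{BF,Liu}. Much less is known about the twisted moment. Upper bounds for its error term were given in \cite{Ng,BF}. To our knowledge, those of \cite{BF} have not been improved, and no lower bound has been proved.

In this paper we estimate the error term from both sides. We start from the exact formula of Balkanova and Frolenkov \cite{BF}, a version of which goes back to Zagier \cite{Z}. It shows that the error term is close to a trigonometric sum in the weight, whose coefficients are central values of quadratic Dirichlet $L$-functions. The upper bounds come from mean values of the coefficients and from the spacing of the frequencies. The lower bounds come from choosing the weight so that many terms of the sum point in the same direction.

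\section{Main results}

Throughout, $k\ge 6$ and $l\geq 1$ are integers. Let $H_{2k}$ be the set of normalized Hecke cusp forms of weight $2k$ and level one, with Hecke eigenvalues $\lambda_f(n)$, and let
\begin{equation*}
L(\sym^2f,s)=\zeta(2s)\sum_{n=1}^{\infty}\frac{\lambda_f(n^2)}{n^s},\qquad \Re s>1.
\end{equation*}
The twisted first moment is
\begin{equation}
M_1(l,1/2):=\sum_{f\in H_{2k}}\frac{\Gamma(2k-1)}{(4\pi)^{2k-1}\langle f,f\rangle}\,\lambda_f(l^2)L(\sym^2f,1/2).
\end{equation}
With $\gamma$ the Euler constant and $\psi=\Gamma'/\Gamma$, its main term is
\begin{equation}
\MT(k,l):=\frac{1}{2\sqrt l}\Bigl(\psi(k-1/4)+\psi(k+1/4)-2\log l-3\log 2\pi+\frac{\pi}{2}+3\gamma\Bigr),
\end{equation}
so that $\MT(k,l)=l^{-1/2}(\log(k/l)+O(1))$. We study
\begin{equation}
E(k,l):=M_1(l,1/2)-\MT(k,l),\qquad R(l):=\sup_{k\ge 6}\sqrt k\,|E(k,l)|.
\end{equation}

\begin{thm}\label{thm:upper}
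For any $\epsilon>0$ and $L\ge2$ one has
\begin{equation}
\sum_{l\le L}R(l)^4\ll L^{3+\epsilon},\qquad \sum_{l\le L}R(l)\ll L^{3/2}\log^2L.
\end{equation}
\end{thm}

\begin{cor}\label{cor:upper}
For all $k\ge6$ and $l\ge1$ one has
\begin{equation}\label{eq:pointwise}
M_1(l,1/2)=\MT(k,l)+O\left(\frac{l^{3/4+\epsilon}}{\sqrt k}\right).
\end{equation}
If $0<\eta\le1/4$, then $R(l)\le l^{1/2+\eta}$ for all but $O(L^{1-4\eta+\epsilon})$ integers $l\le L$. Moreover, $R(l)\le \sqrt l(\log l)^{2+\epsilon}$ on a set of integers $l$ of density one.
\end{cor}

The earlier bounds for $E(k,l)$ are:
\begin{itemize}
\item $lk^{-1/2+\epsilon}$, due to Ng \cite[Theorem~2.1.1]{Ng};
\item $l^{5/6+\epsilon}k^{-1/2}$, due to Balkanova and Frolenkov \cite{BF};
\item $l^{1/2+\epsilon}k^{-1/2}$ on the Lindel\"of hypothesis for quadratic Dirichlet $L$-functions, also in \cite{BF}.
\end{itemize}
Thus \eqref{eq:pointwise} extends the range in which $M_1(l,1/2)\sim\MT(k,l)$ from $l\le k^{3/8-\epsilon}$ to $l\le k^{2/5-\epsilon}$. The conditional bound becomes unconditional outside a sparse set of twists, which does not depend on $k$.

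Our second theorem shows that the exponent $1/2$ cannot be lowered. It involves Zagier's $L$-series
\begin{equation}\label{eq:defL}
\LL_d(s):=\frac{\zeta(2s)}{\zeta(s)}\sum_{q=1}^\infty\frac{\rho_q(d)}{q^s},\qquad
\rho_q(d):=\#\{x\Mod{2q}:x^2\equiv d\Mod{4q}\},
\end{equation}
and the divisor sum $\sigma_v(n):=\sum_{a\mid n}a^v$.

\begin{thm}\label{thm:lower}
For $l\ge2$ and either choice of sign one has
\begin{equation}\label{eq:limsup}
\limsup_{k\to\infty}\bigl(\pm\sqrt k\,E(k,l)\bigr)=\sqrt\pi\sum_{|n|<2l}\frac{|\LL_{n^2-4l^2}(1/2)|}{(4l^2-n^2)^{1/4}}+O(l^{17/36+\epsilon}).
\end{equation}
Furthermore,
\begin{equation}\label{eq:lower}
\limsup_{k\to\infty}\bigl(\pm\sqrt k\,E(k,l)\bigr)\ge \frac{\sqrt2\,\pi\,\Gamma(3/4)}{\Gamma(5/4)\zeta(3/2)}\,\sigma_{-1/2}(l^2)\sqrt l\,\Bigl(\log l+O\bigl(\sqrt{\log l}\bigr)\Bigr).
\end{equation}
Equality holds in \eqref{eq:lower} if $L(1/2,\chi_D)\ge0$ for all fundamental discriminants $D<0$.
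\end{thm}

Hence for almost all $l$ the size of the error term is determined up to about one logarithm:
\begin{equation*}
\sqrt l\log l\ll R(l)\le\sqrt l(\log l)^{2+\epsilon}.
\end{equation*}
Along the products of the first primes, $\sigma_{-1/2}(l^2)$ grows faster than any power of $\log l$. So the factor $l^\epsilon$ in the conditional bound of \cite{BF} cannot be replaced by such a power.

For most weights the error term is smaller than $l^{1/2}k^{-1/2}$.

\begin{thm}\label{thm:weights}
For $K\ge6$, $1\le G\le K$ and $L\ge1$ one has
\begin{equation}
\sum_{K\le k<K+G}\ \sum_{l\le L}|E(k,l)|^4\ll L^\epsilon\,\frac{GL^{3/2}+L^3}{K^2}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:weights}
Let $\epsilon>0$. For all but $O(K^{1-4\epsilon})$ integers $k\in[K,2K)$, the inequality
\begin{equation}
|E(k,l)|\le (kl)^\epsilon\left(\frac{l^{3/8}}{k^{1/2}}+\frac{l^{3/4}}{k^{3/4}}\right)
\end{equation}
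holds for every $l\ge1$. In particular, for any $\delta>0$ and almost all $k$ one has $M_1(l,1/2)\sim\MT(k,l)$ uniformly for $l\le k^{4/7-\delta}$.
\end{cor}

After a smooth average over $k\asymp K$, Khan \cite[Theorem~2.1]{K} obtained an asymptotic formula for $l\le K^{1-\epsilon}$. One might expect the same range for a single weight, together with the square-root bound $E(k,l)\ll (kl)^\epsilon k^{-1/2}$. Both statements are false.

\begin{thm}\label{thm:failure}
Let $\epsilon>0$, let $K$ be sufficiently large and let $K^{2/3+\epsilon}\le L\le K$. There are integers $k\in[K,30K]$ and $l\in[L,2L]$ such that
\begin{equation}
|E(k,l)|\gg l^{1/2}k^{-5/6}\log k.
\end{equation}
In particular, the relation $M_1(l,1/2)\sim\MT(k,l)$ does not hold uniformly for $l\le k^{5/6}$.
\end{thm}

These large values reflect the transition range of the Bessel function in Petersson's formula. Jung and Sardari \cite{JS} used this range to find large traces of Hecke operators.

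\begin{rem}
We do not prove that $R(l)\ll l^{1/2+\epsilon}$ for \emph{every} $l$. By \eqref{eq:limsup}, this would imply the Lindel\"of hypothesis on average, with absolute values, over the $2l$ discriminants $n^2-4l^2<0$ for each single $l$. The best exponent valid for all $l$ lies between $1/2$ and $3/4$, and the exponent of the true range of the asymptotic formula lies between $2/5$ and $5/6$.
\end{rem}

\section{Notations and tools}

We write $e(x)=\exp(2\pi ix)$ and $\tau(n)=\sigma_0(n)$. The number $\epsilon>0$ is arbitrarily small and may change from line to line; implied constants may depend on it. The letter $D$ denotes a fundamental discriminant or $1$, and $\chi_D$ is the corresponding primitive character. Put
\begin{align*}
\Phi_k(x)&:=\frac{\Gamma(k-1/4)\Gamma(3/4-k)}{\Gamma(1/2)}\,{}_2F_1\left(k-\tfrac14,\tfrac34-k,\tfrac12;x\right),\\
\Psi_k(x)&:=x^k\,\frac{\Gamma(k-1/4)\Gamma(k+1/4)}{\Gamma(2k)}\,{}_2F_1\left(k-\tfrac14,k+\tfrac14,2k;x\right).
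\end{align*}
By the reflection formula and Stirling's formula,
\begin{equation}\label{eq:omega}
\Phi_k(0)=(-1)^k\sqrt2\,\omega_k,\qquad \omega_k:=\sqrt\pi\,\frac{\Gamma(k-1/4)}{\Gamma(k+1/4)}\sim\sqrt{\frac{\pi}{k}}.
\end{equation}
This lets us write the second term of the exact formula of \cite{BF} as the term $n=0$ below.

\begin{lem}[{\cite[Theorem~2.1]{BF}}] One has
\begin{equation}\label{eq:exact}
E(k,l)=\frac1{2\sqrt l}\sum_{|n|<2l}\LL_{n^2-4l^2}(1/2)\Phi_k\left(\frac{n^2}{4l^2}\right)
+\frac1{l\sqrt2}\sum_{n>2l}\LL_{n^2-4l^2}(1/2)\sqrt n\,\Psi_k\left(\frac{4l^2}{n^2}\right).
\end{equation}
\end{lem}

The three estimates in the next lemma are due, in order, to Jutila \cite{J}, to Heath-Brown \cite[Theorem~2]{HB}, and to Conrey and Iwaniec \cite[Corollary~1.5]{CI} (see \cite{PY} for arbitrary conductors).

\begin{lem}\label{lem:dirichlet}
For $X\ge2$ one has
\begin{equation*}
\sum_{|D|\le X}L(1/2,\chi_D)^2\ll X\log^3X,\qquad \sum_{|D|\le X}L(1/2,\chi_D)^4\ll X^{1+\epsilon}.
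\end{equation*}
Moreover, $L(1/2,\chi_D)\ll|D|^{1/6+\epsilon}$.
\end{lem}

Let $S(m,n;q)$ be the Kloosterman sum. We need Weil's bound and the estimate of Sarnak and Tsimerman \cite{ST}, taken with the Kim--Sarnak exponent $7/64$.

\begin{lem} For positive integers $m,n,q$ and $X\ge1$ one has
\begin{equation}\label{eq:weil}
|S(m,n;q)|\le\tau(q)(m,n,q)^{1/2}q^{1/2},
\end{equation}
\begin{equation}\label{eq:ST}
\sum_{q\le X}\frac{S(m,n;q)}{q}\ll(mnX)^\epsilon\left(X^{1/6}+(mn)^{1/6}+(m+n)^{1/8}(mn)^{7/128}\right).
\end{equation}
\end{lem}

\begin{lem}[Large sieve, {\cite[Chapter~7]{IK}}]\label{lem:sieve}
If the real numbers $x_n$ are $\delta$-spaced modulo one and $J\ge1$, then
\begin{equation*}
\sum_{|j|\le J}\Bigl|\sum_na_ne(jx_n)\Bigr|^2\ll(J+\delta^{-1})\sum_n|a_n|^2.
\end{equation*}
\end{lem}

\begin{lem}[Third derivative test, {\cite[Theorem~5.11]{T}}]\label{lem:vdc}
Let $A\geq 1$, let $I$ be an interval of length at most $A$, and let $F$ be a smooth real function with $F'''\asymp\lambda>0$ on $I$. Then
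\begin{equation*}
\sum_{n\in I}e(F(n))\ll A\lambda^{1/6}+A^{1/2}\lambda^{-1/6}.
\end{equation*}
\end{lem}

\section{Mean values of $\LL_d(1/2)$}

We first recall some facts from \cite[Section~4]{BF}. The series $\LL_d(s)$ vanishes unless $d\equiv0,1\Mod4$. For $d=Df^2$ with $f\ge1$,
\begin{equation}\label{eq:factor}
\LL_d(1/2)=L(1/2,\chi_D)\prod_{p^j\|f}\left(j+1-\frac{j\chi_D(p)}{\sqrt p}\right).
\end{equation}
The product is positive and at most $\tau(f)^2$. Since $\sum_f\tau(f)^8f^{-2}$ converges, Lemma \ref{lem:dirichlet} gives
\begin{equation}\label{eq:moments}
\sum_{0<|d|\le X}\LL_d(1/2)^2\ll X\log^3X,\qquad \sum_{0<|d|\le X}\LL_d(1/2)^4\ll X^{1+\epsilon}.
\end{equation}
For $d<0$ the function $(|d|/\pi)^{s/2}\Gamma((s+1)/2)\LL_d(s)$ is entire and invariant under $s\mapsto1-s$. Next,
\begin{equation*}
\LL_d(s)=\zeta(2s)\sum_{q=1}^\infty\frac{\upsilon_q(d)}{q^s},\qquad \upsilon_q(d):=\sum_{b\mid q}\mu(q/b)\rho_b(d),
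\end{equation*}
and by \cite[Lemma~4.1]{BF}
\begin{equation}\label{eq:fourier}
\upsilon_q(n^2-4l^2)=\frac1q\sum_{c\Mod q}S(l^2,c^2;q)e\left(\frac{nc}q\right).
\end{equation}
Let $s(q)^2$ be the largest square dividing $q$. A congruence $x^2\equiv d\Mod{p^j}$ has at most $4p^{\lfloor j/2\rfloor}$ solutions. Hence, uniformly in $d$,
\begin{equation}\label{eq:upsilon}
\upsilon_q(d)\ll q^\epsilon s(q),\qquad\text{and}\qquad\sum_{q\le Q}s(q)\ll Q\log2Q.
\end{equation}

For $|n|\ne2l$ define the real numbers
\begin{equation}
c_l(n):=\frac{\LL_{n^2-4l^2}(1/2)}{|n^2-4l^2|^{1/4}}.
\end{equation}

\subsection{Upper bounds}

The error term will be majorized by
\begin{equation}
B(l):=\sum_{\substack{n\ge0\\ n\ne2l}}|c_l(n)|\,\beta\left(\frac n{2l}\right),\qquad \beta(x):=\frac{1}{|1-x^2|^{1/2}(1+x)^{3}}.
\end{equation}
Heath-Brown's mean value estimates have been applied to Zagier's series before: see \cite{KY,BF3} for the second moment of symmetric square $L$-functions, and \cite{AR} for the discriminants $n^2-4$.

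\begin{lem}\label{lem:B}
For $L\ge2$ one has
\begin{equation}\label{eq:c4}
\sum_{l\le L}\sum_{\substack{n\ge0\\ n\ne2l}}\frac{c_l(n)^4}{1+n/2l}\ll L^\epsilon,
\end{equation}
\begin{equation}\label{eq:Bmoments}
\sum_{l\le L}B(l)^4\ll L^{3+\epsilon},\qquad \sum_{l\le L}B(l)\ll L^{3/2}\log^2L.
\end{equation}
\end{lem}

\begin{proof}
Put $a=|n-2l|$, $b=n+2l$ and $d=n^2-4l^2=\pm ab$. The pair $(n,l)$ is determined by $d$ and its divisor $b$. Also $1+n/2l=b/2l\ge\max(1,\sqrt{|d|}/2L)$. So the left-hand side of \eqref{eq:c4} is at most
\begin{equation*}
\sum_{d\ne0}\frac{\tau(|d|)\LL_d(1/2)^4}{|d|}\min\left(1,\frac{2L}{\sqrt{|d|}}\right),
\end{equation*}
which is $O(L^\epsilon)$ by \eqref{eq:moments}. By H\"older's inequality,
\begin{equation*}
B(l)^4\le\Biggl(\sum_{\substack{n\ge0\\ n\ne2l}}\frac{c_l(n)^4}{1+n/2l}\Biggr)
\Biggl(\sum_{\substack{n\ge0\\ n\ne2l}}\left|1-\frac n{2l}\right|^{-2/3}\left(1+\frac n{2l}\right)^{-13/3}\Biggr)^3.
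\end{equation*}
The last sum is $O(l)$, and the first estimate in \eqref{eq:Bmoments} follows.

For the second estimate it is enough to treat $L/2<l\le L$. In this range $a\le b$, $b>L$ and
\begin{equation*}
|c_l(n)|\,\beta(n/2l)\ll L^4(ab)^{-3/4}b^{-3}|\LL_{\pm ab}(1/2)|.
\end{equation*}
Restrict to $A_1/2<a\le A_1$ and $A_2/2<b\le A_2$, where $A_1\le A_2$ are powers of two and $A_2>L$. The solutions of $ab=a'b'$ have the form $(a,a',b,b')=(gu,gv,g'v,g'u)$. Their number is therefore at most
\begin{equation*}
\sum_{u,v\le A_1}\frac{A_1A_2}{\max(u,v)^2}\ll A_1A_2\log A_2.
\end{equation*}
The Cauchy--Schwarz inequality and \eqref{eq:moments} now give $\sum_{a,b}|\LL_{\pm ab}(1/2)|\ll A_1A_2\log^2A_2$. Thus
\begin{equation*}
\sum_{L/2<l\le L}B(l)\ll L^4\sum_{A_2>L}\sum_{A_1\le A_2}\frac{(A_1A_2)^{1/4}\log^2A_2}{A_2^{3}}\ll L^{3/2}\log^2L.\qedhere
\end{equation*}
\end{proof}

\subsection{Asymptotics}

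For the lower bounds we need sums of $c_l(n)$ without absolute values. Smooth sums of $\LL_{n^2-4l^2}(s)$ over $n$ were decomposed spectrally in \cite{BF2}. The next two lemmas rest on the same link with Kloosterman sums, in a form which is uniform in $l$. In this subsection
\begin{equation*}
y=y(x,l):=\sqrt{4l^2-x^2},
\end{equation*}
and
\begin{equation*}
V(z):=\frac1{2\pi i}\int_{(1)}\frac{\Gamma(3/4+s/2)}{\Gamma(3/4)}(\sqrt\pi z)^{-s}\frac{ds}s=\frac1{\Gamma(3/4)}\int_{\pi z^2}^\infty t^{-1/4}e^{-t}dt.
\end{equation*}
Note that $z^jV^{(j)}(z)\ll_{j,\nu}(1+z)^{-\nu}$ for all $j,\nu\ge0$.

\begin{lem}\label{lem:poisson}
Let $l\ge2$ and let $W$ be smooth and compactly supported in $(-2l,2l)$. Then
\begin{multline}\label{eq:poisson}
\sum_nW(n)c_l(n)=\int \frac{W(x)}{\sqrt y}Z_l(y)\,dx\\
+2\sum_{r,q\ge1}\sum_{h\ne0}\frac{S(l^2,h^2;q)}{rq^{3/2}}\int\frac{W(x)}{\sqrt y}V\left(\frac{qr^2}y\right)e\left(\frac{hx}q\right)dx,
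\end{multline}
where $Z_l$ does not depend on $W$ and, for $y\ge\sqrt l/2$,
\begin{equation}\label{eq:Z}
Z_l(y)=\frac{\sigma_{-1/2}(l^2)}{\zeta(3/2)}\left(\log y+O\bigl(\sqrt{\log l}\bigr)\right).
\end{equation}
\end{lem}

\begin{proof}
For $d<0$ the functional equation gives, by the usual contour shift,
\begin{equation*}
\LL_d(1/2)=2\sum_{r,q\ge1}\frac{\upsilon_q(d)}{r\sqrt q}V\left(\frac{qr^2}{\sqrt{|d|}}\right).
\end{equation*}
Insert \eqref{eq:fourier} and apply Poisson summation in the form
\begin{equation*}
\sum_nF(n)e(nc/q)=\sum_{h\equiv c\Mod q}\int F(x)e(hx/q)dx.
\end{equation*}
This yields \eqref{eq:poisson}, with $Z_l$ coming from $h=0$. By Ramanujan's identity $\sum_qS(m,0;q)q^{-s}=\sigma_{1-s}(m)/\zeta(s)$,
\begin{equation*}
Z_l(y)=\frac2{2\pi i}\int_{(1)}\zeta(1+2s)\frac{\sigma_{-1/2-s}(l^2)}{\zeta(3/2+s)}\frac{\Gamma(3/4+s/2)}{\Gamma(3/4)}\left(\frac y{\sqrt\pi}\right)^s\frac{ds}s.
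\end{equation*}
Move the contour to $\Re s=-1/4$, where the integral is $O(l^\epsilon y^{-1/4})=O(1)$. The only pole crossed is the double pole at $s=0$. At this point the logarithmic derivative of $\sigma_{-1/2-s}(l^2)$ is $\ll\sum_{p\mid l}p^{-1/2}\log p\ll\sqrt{\log l}$. So the residue has the form \eqref{eq:Z}.
\end{proof}

\begin{lem}\label{lem:first}
For $l\ge2$ one has
\begin{equation}
\sum_{|n|<2l}c_l(n)=\frac{\sqrt{2\pi}\,\Gamma(3/4)}{\Gamma(5/4)\zeta(3/2)}\,\sigma_{-1/2}(l^2)\sqrt l\left(\log l+O\bigl(\sqrt{\log l}\bigr)\right).
\end{equation}
\end{lem}

\begin{proof}
Fix a smooth $w\ge0$, supported in $[1/2,2]$, with $\sum_{j\in\Z}w(t/2^j)=1$ for $t>0$. Let $Y$ run over the numbers $2^j\sqrt{4l-1}<4l$ with $j\ge0$. For $|x|<2l$ the sum $\sum_Yw(y/Y)$ lies in $[0,1]$ and vanishes if $y\le\sqrt l/2$. It equals $1$ if $y\ge\sqrt{4l-1}$, in particular if $x$ is an integer. We apply Lemma \ref{lem:poisson} with $W(x)=w(y/Y)$ and sum over $Y$.

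The range $y<\sqrt{4l-1}$ contributes $O(1)$ to the main terms, and
\begin{equation*}
\int_{-2l}^{2l}\frac{dx}{\sqrt y}=\sqrt{2\pi l}\,\frac{\Gamma(3/4)}{\Gamma(5/4)},\qquad \int_{-2l}^{2l}\frac{|\log(y/l)|}{\sqrt y}dx\ll\sqrt l.
\end{equation*}
By \eqref{eq:Z}, the main terms add up to the required expression. It remains to show, for each $Y$, that the contribution $\Sigma_Y$ of $h\ne0$ is $O(l^{12/25+\epsilon})$.

Put $A=Y^2/l$ and $H=4l/Y$. The function $w(y/Y)y^{-1/2}V(qr^2/y)$ of $x$ is supported on a set of measure $O(A)$, and its $j$-th derivative is $\ll Y^{-1/2}A^{-j}(1+qr^2/Y)^{-\nu}$. Let $I(q)$ be the last integral in \eqref{eq:poisson}, regarded as a function of real $q$. Integration by parts gives, for every $\nu\geq 0$,
\begin{equation}\label{eq:I}
\frac{|I(q)|}{A}+\frac{q|I'(q)|}{l}\ll Y^{-1/2}\left(1+\frac{qr^2}Y\right)^{-\nu}\left(1+\frac{|h|A}q\right)^{-\nu}.
\end{equation}
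Since $\sum_{h\ne0}(1+|h|A/q)^{-2}\ll q/A$, Weil's bound \eqref{eq:weil} shows that
\begin{equation*}
\Sigma_Y\ll Y^{-1/2}\sum_{r,q\ge1}\frac{\tau(q)(l^2,q)^{1/2}}{r}\left(1+\frac{qr^2}Y\right)^{-2}\ll Y^{1/2}l^\epsilon.
\end{equation*}
This is sufficient if $H\ge l^{1/25}$.

Let $H<l^{1/25}$. By \eqref{eq:I} we may restrict, with a negligible error, to
\begin{equation*}
r\le l,\qquad 0<|h|\le Hl^{\epsilon},\qquad Al^{-\epsilon}\le q\le l^{1+\epsilon}.
\end{equation*}
On this range of $q$ the supremum and the total variation of $q^{-1/2}I(q)$ are
\begin{equation*}
\ll l^{1+\epsilon}(AY)^{-1/2}\ll l^\epsilon H^{3/2}.
\end{equation*}
By \eqref{eq:ST}, the partial sums of $S(l^2,h^2;q)/q$ are $\ll l^{23/64+\epsilon}H^{1/3}$. Summing by parts in $q$ and trivially in $r$ and $h$, we get
\begin{equation*}
\Sigma_Y\ll l^{23/64+\epsilon}H^{17/6}\ll l^{12/25+\epsilon}.\qedhere
\end{equation*}
\end{proof}

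An additional average over $l$ allows much shorter sums over $n$.

\begin{lem}\label{lem:double}
Let $L\geq 2$ and $1\le N\le L$. Let $W(x,t)$ be smooth, supported in $|x|\le N$, $L\le t\le2L$, and suppose that $\partial_x^i\partial_t^jW\ll_{i,j}N^{-i}L^{-j}$. Then
\begin{equation}
\sum_l\sum_nW(n,l)c_l(n)=\sum_l\int\frac{W(x,l)}{\sqrt y}Z_l(y)\,dx+O(L^{1+\epsilon}).
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:poisson} for each $l$; note that $y\asymp L$ on the support of $W$. For $h\ne0$ we use Poisson summation in $l$. By \eqref{eq:fourier} and the symmetry of Kloosterman sums, it reads
\begin{equation*}
\sum_lS(l^2,h^2;q)F(l)=\sum_{j\in\Z}\upsilon_q(j^2-4h^2)\int F(t)e(-jt/q)dt.
\end{equation*}
The resulting integral over $x$ and $t$ is
\begin{equation*}
\ll NL^{1/2}\left(1+\frac{qr^2}L\right)^{-3}\left(1+\frac{|h|N}q\right)^{-2}\left(1+\frac{|j|L}q\right)^{-2}.
\end{equation*}
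By \eqref{eq:upsilon}, the terms with $h\ne0$ contribute
\begin{equation*}
\ll NL^{1/2}\sum_{r,q\ge1}\frac{q^\epsilon s(q)}{rq^{3/2}}\left(1+\frac{qr^2}L\right)^{-3}\frac qN\left(1+\frac qL\right)\ll L^{1+\epsilon}.\qedhere
\end{equation*}
\end{proof}

\section{Approximation of hypergeometric functions}

Full asymptotic expansions of $\Phi_k$ and $\Psi_k$ are given in \cite[Section~6]{BF}. We need only leading terms, but with errors that are uniform up to the singular point $x=1$, so we give direct proofs. Let $u:=2k-1$.

\begin{lem}\label{lem:Phi}
For $0\le\varphi<\pi/2$ one has
\begin{equation}
\left|\sqrt{\cos\varphi}\,\frac{\Phi_k(\sin^2\varphi)}{\Phi_k(0)}-\cos u\varphi\right|\le\frac{\tan\varphi}{4u}.
\end{equation}
\end{lem}

\begin{proof}
For $F(\varphi)=\Phi_k(\sin^2\varphi)/\Phi_k(0)$ the hypergeometric equation becomes
\begin{equation*}
F''-F'\tan\varphi+(u^2-1/4)F=0.
\end{equation*}
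Hence $Y=F\sqrt{\cos\varphi}$ satisfies
\begin{equation*}
Y''+QY=0,\qquad Q=u^2+\frac1{4\cos^2\varphi},\qquad Y(0)=1,\quad Y'(0)=0.
\end{equation*}
We use Sonin's classical argument. Since $Q$ increases, $(Y^2+Y'^2/Q)'=-Q'Y'^2/Q^2\le0$, and so $|Y|\le1$. The lemma now follows from the variation of constants formula
\begin{equation*}
Y(\varphi)=\cos u\varphi-\frac1{4u}\int_0^\varphi\sin(u(\varphi-t))\frac{Y(t)}{\cos^2t}\,dt.\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{lem:Psi}
For $\xi>0$ one has
\begin{equation}
0<\Psi_k\left(\frac1{\cosh^2\xi}\right)\le\sqrt{\frac{2\pi}u}\,\frac{e^{-u\xi}}{\sqrt{\sinh\xi\cosh\xi}}.
\end{equation}
\end{lem}

\begin{proof}
Let $Q_\nu$ be the Legendre function of the second kind. The duplication formula and \cite[Eq.~8.703, 8.715(2)]{GR} give
\begin{equation*}
\Psi_k\left(\frac1{\cosh^2\xi}\right)=\frac{2Q_{u-1/2}(\cosh\xi)}{\sqrt{\cosh\xi}}=\sqrt{\frac2{\cosh\xi}}\int_\xi^\infty\frac{e^{-ut}\,dt}{\sqrt{\cosh t-\cosh\xi}}.
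\end{equation*}
It remains to use $\cosh t-\cosh\xi\ge(t-\xi)\sinh\xi$.
\end{proof}

For every integer $k$ define
\begin{equation}
T(k,l):=\sum_{|n|<2l}c_l(n)\cos\bigl((2k-1)\varphi_n\bigr),\qquad \varphi_n:=\arcsin\frac n{2l}.
\end{equation}

\begin{lem}\label{lem:ET}
Uniformly for $k\ge6$ and $l\ge1$ one has
\begin{equation}
E(k,l)=(-1)^k\omega_kT(k,l)+O\bigl(k^{-3/2}B(l)\bigr).
\end{equation}
Moreover, $T(k,l)\ll B(l)$ for all $k\in\Z$.
\end{lem}

\begin{proof}
We have $\cos\varphi_n=\sqrt{4l^2-n^2}/2l$. By \eqref{eq:omega} and Lemma \ref{lem:Phi}, an index $|n|<2l$ contributes to \eqref{eq:exact} the amount
\begin{equation*}
(-1)^k\omega_kc_l(n)\left(\cos u\varphi_n+O\bigl(k^{-1}|\tan\varphi_n|\bigr)\right).
\end{equation*}
Both $1$ and $|\tan\varphi_n|$ are at most $8\beta(|n|/2l)$. This settles the first sum in \eqref{eq:exact} and the bound for $T(k,l)$.

By Lemma \ref{lem:Psi}, an index $n=2l\cosh\xi>2l$ contributes at most $2\sqrt{\pi/u}\,|c_l(n)|e^{-u\xi}$ in absolute value. As $u\ge11$,
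\begin{equation*}
\frac{e^{-u\xi}}{\beta(n/2l)}=e^{-u\xi}(1+\cosh\xi)^3\sinh\xi\le8\xi e^{-(u-4)\xi}\ll\frac1k.
\end{equation*}
So the second sum in \eqref{eq:exact} contributes $O(k^{-3/2}B(l))$.
\end{proof}

\section{Some properties of the frequencies $\varphi_n$}

\subsection{A fourth moment inequality}

The coefficients $c_l(n)$ are controlled only through \eqref{eq:c4}. We therefore need a mean value estimate in terms of their fourth powers.

\begin{lem}\label{lem:fourth}
Let $\mathcal K$ be a set of at most $G$ consecutive integers. For any complex numbers $\alpha_n$ one has
\begin{equation}
\sum_{k\in\mathcal K}\Bigl|\sum_{0\le n<2l}\alpha_ne^{2ik\varphi_n}\Bigr|^4\ll(Gl^{3/2}+l^3)\sum_{0\le n<2l}|\alpha_n|^4.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\alpha_n$ is supported on
\begin{equation*}
\mathcal N=\{n\ge0:A\le2l-n<2A\},\qquad 1\le A\le2l.
\end{equation*}
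Put $x_n=\varphi_n/\pi\in[0,1/2)$, $M=\lceil A\sqrt l\,\rceil$ and $\Delta=\sqrt{Al}$. The function $\varphi(x)=\arcsin(x/2l)$ satisfies, on the convex hull of $\mathcal N$,
\begin{equation}\label{eq:derivatives}
\varphi'(x)=\frac1{\sqrt{4l^2-x^2}}\asymp\frac1\Delta,\qquad \varphi'''(x)=\frac{4l^2+2x^2}{(4l^2-x^2)^{5/2}}\asymp\frac1{MA^{3/2}}.
\end{equation}

Let $\Sigma$ be the sum of $|\sum_n\alpha_ne(kx_n)|^4$ over $M$ consecutive integers $k$, and let
\begin{equation*}
F(x)=\sum_{|j|\le2M}\left(1-\frac{|j|}{2M}\right)e(jx)\ge0
\end{equation*}
be the Fej\'er kernel. Majorizing the range of $k$ by twice a translate of the Fej\'er weights, we find
\begin{equation*}
\Sigma\le2\sum_{n_1,\dots,n_4\in\mathcal N}|\alpha_{n_1}\alpha_{n_2}\alpha_{n_3}\alpha_{n_4}|\,F(x_{n_1}+x_{n_2}-x_{n_3}-x_{n_4}).
\end{equation*}
Now use $2|\alpha_{n_1}\alpha_{n_2}\alpha_{n_3}\alpha_{n_4}|\le|\alpha_{n_1}\alpha_{n_3}|^2+|\alpha_{n_2}\alpha_{n_4}|^2$ and open the kernel again. This gives
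\begin{equation*}
\Sigma\le2\sum_{|j|\le2M}|P(j)|^2|U(j)|^2,\qquad P(j)=\sum_{n\in\mathcal N}|\alpha_n|^2e(jx_n),\quad U(j)=\sum_{n\in\mathcal N}e(jx_n).
\end{equation*}
By \eqref{eq:derivatives} and Lemma \ref{lem:sieve},
\begin{equation*}
\sum_{|j|\le 2J}|P(j)|^2\ll J\sum_n|\alpha_n|^4\qquad(J\ge\Delta).
\end{equation*}
For $|j|\le\Delta$ we use the trivial bound $U(j)\ll A$. For $J<|j|\le2J$ with $\Delta\le J\le2M$, Lemma \ref{lem:vdc} with $\lambda=JM^{-1}A^{-3/2}$ gives $U(j)\ll A^{3/4}(M/J)^{1/6}$. Summing over dyadic $J$, we obtain
\begin{equation*}
\Sigma\ll\Bigl(A^2\Delta+A^{3/2}\sum_JJ^{2/3}M^{1/3}\Bigr)\sum_n|\alpha_n|^4\ll MA^{3/2}\sum_n|\alpha_n|^4.
\end{equation*}
Cover $\mathcal K$ by at most $1+G/M$ blocks of length $M$. Since $M\ll l^{3/2}$, the sum over $k\in\mathcal K$ is $\ll(G+l^{3/2})A^{3/2}\sum_n|\alpha_n|^4$. For general $\alpha_n$, let $A$ run over the powers of two and apply Minkowski's inequality.
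\end{proof}

\subsection{Linear independence}

Fix $l$. For $0\le n<2l$ write $n^2-4l^2=D_nf_n^2$, with $D_n<0$ fundamental and $f_n\ge1$. We call $n$ \emph{regular} if $n\ne0,l$ and $D_n\ne D_{n'}$ for all $n'\ne n$ in $[0,2l)$.

\begin{lem}\label{lem:independent}
The number $\pi$ and the numbers $\varphi_n$ with $n$ regular are linearly independent over $\Q$.
\end{lem}

\begin{proof}
Let
\begin{equation*}
z_n=\frac{n+i\sqrt{4l^2-n^2}}{2l}=e^{i(\pi/2-\varphi_n)}\in\Q(\sqrt{D_n}).
\end{equation*}
For regular $n$ its trace $n/l$ is not an integer, so $z_n$ is not a root of unity. Suppose that $\sum_n m_n\varphi_n\in\Q\pi$, where $n$ runs over regular indices and $m_n\in\Z$. Then $z=\prod_nz_n^{m_n}$ is a root of unity.

Let $\mathcal G$ be the Galois group of the compositum of the fields $\Q(\sqrt{D_n})$. These fields are distinct, so the corresponding characters $\kappa_n:\mathcal G\to\{\pm1\}$ are distinct. As $z_n$ has norm one, $g(z_n)=z_n^{\kappa_n(g)}$ for $g\in\mathcal G$. By orthogonality of characters,
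\begin{equation*}
\prod_{g\in\mathcal G}g(z)^{\kappa_n(g)}=z_n^{m_n|\mathcal G|}.
\end{equation*}
The left-hand side is a root of unity, whence $m_n=0$.
\end{proof}

\begin{lem}\label{lem:irregular}
The sum of $|c_l(n)|$ over those $0\le n<2l$ which are not regular is $O(l^{17/36+\epsilon})$.
\end{lem}

\begin{proof}
By \eqref{eq:factor}, the indices $n=0$ and $n=l$ contribute $O(1)$. Let $F\le2l$ be a power of two. Denote by $\mathcal E_F$ the set of $n$ which share their discriminant $D_n$ with another index and satisfy
\begin{equation*}
F\le\max\{f_{n'}:D_{n'}=D_n\}<2F.
\end{equation*}
For such $n$ we have $|D_n|\le4l^2/F^2$. We claim that
\begin{equation}\label{eq:EF}
\#\mathcal E_F\ll l^\epsilon\min\left(F^2,\ \frac{l^2}{F^2},\ \frac lF+F\right).
\end{equation}

If $D_n=D_{n'}$ and $n\ne n'$, then $f=f_n$ and $f'=f_{n'}$ are different and
\begin{equation*}
(f'n-fn')(f'n+fn')=4l^2(f'^2-f^2)\ne0.
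\end{equation*}
Given $f,f'<2F$, this leaves $O(l^\epsilon)$ choices for $n$. The first bound follows.

The number $(n+f_n\sqrt{D_n})/2$ is an algebraic integer of norm $l^2$. So each discriminant occurs for at most $6\tau(l^2)$ indices, which proves the second bound.

For the same reason, in the third bound it suffices to count the pairs $(n,f)$ with $0\le n<2l$, $F\le f<2F$ and $f^2\mid n^2-4l^2$. Put $g=(f,2l)$. Then $g\mid n$ and
\begin{equation*}
(n/g)^2\equiv(2l/g)^2\Mod{(f/g)^2},\qquad (2l/g,f/g)=1.
\end{equation*}
Hence $n/g$ lies in $O(l^\epsilon)$ classes modulo $(f/g)^2$, and there are $O(l^\epsilon(lg/f^2+1))$ choices for $n$. Since $\sum_{f<2F}(f,2l)\le2F\tau(2l)$, the proof of \eqref{eq:EF} is complete.

By \eqref{eq:EF}, $\#\mathcal E_F\ll l^\epsilon\min(F^2,l^{2/3})$. For $n\in\mathcal E_F$, formula \eqref{eq:factor} and the subconvexity bound of Lemma \ref{lem:dirichlet} give
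\begin{equation*}
c_l(n)\ll l^{-1/4+\epsilon}(l/F)^{1/3}(2l-n)^{-1/4}.
\end{equation*}
The numbers $2l-n$ are distinct positive integers, so
\begin{equation*}
\sum_{n\in\mathcal E_F}|c_l(n)|\ll l^{1/12+\epsilon}F^{-1/3}(\#\mathcal E_F)^{3/4}\ll l^{1/12+\epsilon}F^{-1/3}\min(F^{3/2},l^{1/2}).
\end{equation*}
This is largest at $F=l^{1/3}$, where it equals $l^{17/36+\epsilon}$. Summation over $F$ finishes the proof.
\end{proof}

\section{Asymptotic formula}

We now deduce the results of Section 2 from Lemma \ref{lem:ET}.

\subsection{Upper bounds for the error term}

\begin{proof}[Proof of Theorem \ref{thm:upper} and Corollary \ref{cor:upper}]
Lemma \ref{lem:ET} and \eqref{eq:omega} show that $R(l)\ll B(l)$, so the theorem follows from \eqref{eq:Bmoments}. Keeping a single term of the fourth moment gives \eqref{eq:pointwise}. By Markov's inequality, the interval $(L/2,L]$ contains $O(L^{1-4\eta+\epsilon})$ integers with $R(l)>l^{1/2+\eta}$, and $O(L(\log L)^{-\epsilon})$ integers with $R(l)>\sqrt l(\log l)^{2+\epsilon}$. It remains to sum over dyadic intervals.
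\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Put $\alpha_0=c_l(0)$ and $\alpha_n=2c_l(n)e^{-i\varphi_n}$ for $0<n<2l$. Then $T(k,l)$ is the real part of $\sum_n\alpha_ne^{2ik\varphi_n}$. Lemma \ref{lem:fourth} and \eqref{eq:c4} give
\begin{equation*}
\sum_{K\le k<K+G}\ \sum_{l\le L}T(k,l)^4\ll(GL^{3/2}+L^3)L^\epsilon,
\end{equation*}
and $\omega_k^4\ll K^{-2}$. By \eqref{eq:Bmoments}, the error term in Lemma \ref{lem:ET} contributes $O(GK^{-6}L^{3+\epsilon})$. This is admissible because $G\le K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weights}]
Let
\begin{equation*}
X(k)=\sum_{l\ge1}\frac{|E(k,l)|^4}{l^{4\epsilon}\,(l^{3/2}k^{-2}+l^3k^{-3})}.
\end{equation*}
Theorem \ref{thm:weights} with $G=K$, applied to dyadic ranges of $l$, shows that $\sum_{K\le k<2K}X(k)\ll K$. Hence $X(k)\le k^{4\epsilon}$ with $O(K^{1-4\epsilon})$ exceptions. For all other $k$ the stated inequality holds for every $l$. If $l\le k^{4/7-\delta}$, it gives
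\begin{equation*}
\sqrt l\,|E(k,l)|\le k^{2\epsilon}\bigl(k^{-7\delta/8}+k^{-1/28}\bigr),
\end{equation*}
which tends to zero when $\epsilon$ is small enough.
\end{proof}

\subsection{Lower bounds for the error term}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For fixed $l$ and $k\to\infty$, Lemma \ref{lem:ET} gives
\begin{equation*}
\sqrt k\,E(k,l)=(-1)^k\sqrt\pi\,T(k,l)+o(1).
\end{equation*}
So the upper limit in \eqref{eq:limsup} is at most $\sqrt\pi\sum_{|n|<2l}|c_l(n)|$.

By Lemma \ref{lem:independent} and Kronecker's theorem, the vectors $((2k-1)\varphi_n)_{n\text{ regular}}$ are dense modulo $2\pi$ when $k$ runs over the even integers beyond any given bound. Hence there is a sequence of even $k\to\infty$ along which
\begin{equation*}
\pm c_l(n)\cos((2k-1)\varphi_n)\to|c_l(n)|\quad\text{for all regular }n.
\end{equation*}
The terms $n$ and $-n$ of $T(k,l)$ are equal, and the indices which are not regular are covered by Lemma \ref{lem:irregular}. This proves \eqref{eq:limsup}.

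Inequality \eqref{eq:lower} follows from $|c_l(n)|\ge c_l(n)$ and Lemma \ref{lem:first}. If $L(1/2,\chi_D)\ge0$ for all $D<0$, then $c_l(n)\ge0$ for $|n|<2l$ by \eqref{eq:factor}, and we have equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
We take $2k-1$ close to a multiple of $4\pi l$, so that the terms of $T(k,l)$ with small $n$ do not oscillate. Put
\begin{equation*}
m=\lceil K/L\rceil,\qquad u_l=4\pi ml,\qquad G=5K^{1/3},\qquad N=4L/G.
\end{equation*}
Then $4\pi K\le u_l\le16\pi K$ for $L\le l\le2L$. Fix a smooth even function $w$ with $0\le w\le1$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Let $g(v)=\int w(z)e^{-ivz}dz$, a real Schwartz function. For $|\varphi|<\pi/2$, Poisson summation gives
\begin{equation*}
\sum_{k\in\Z}g\left(\frac{2k-1-u_l}G\right)e^{i(2k-1)\varphi}=\pi G\,w(G\varphi)e^{iu_l\varphi},
\end{equation*}
because $w(G(\varphi-\pi j))=0$ for every integer $j\ne0$. Since $u_l\sin\varphi_n=2\pi mn$, it follows that
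\begin{equation}\label{eq:resonance}
\sum_lw\left(\frac{2l}L-3\right)\sum_{k\in\Z}g\left(\frac{2k-1-u_l}G\right)T(k,l)=\pi G\sum_l\sum_nW(n,l)c_l(n),
\end{equation}
where
\begin{equation*}
W(x,t)=w\left(\frac{2t}L-3\right)w(G\varphi)\cos\bigl(4\pi mt(\varphi-\sin\varphi)\bigr),\qquad\varphi=\arcsin\frac x{2t},
\end{equation*}
for $|x|<2t$, and $W(x,t)=0$ otherwise.

The function $W$ is supported in $|x|\le N$, $L\le t\le2L$. On its support, $G\varphi$ and $G^3(\varphi-\sin\varphi)$ are functions of $Gx/2t$ with uniformly bounded derivatives of every order, and $mt\ll G^3$. So $W$ satisfies the hypotheses of Lemma \ref{lem:double}. The argument of the cosine is at most $16\pi K/(6G^3)<1$ in absolute value. Hence $W\ge0$ everywhere, and $W\ge\cos1$ for $|x|\le N/8$, $5L/4\le t\le7L/4$.

By \eqref{eq:Z}, the main term in Lemma \ref{lem:double} is therefore $\gg L^{1/2}N\log L$. It dominates the error term, since $L\ge K^{2/3+\epsilon}$ implies $N\gg L^{1/2+\epsilon/2}$. Thus \eqref{eq:resonance} is $\gg GL^{1/2}N\log L$.

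On the left-hand side of \eqref{eq:resonance}, the terms with $k\notin[K,30K]$ contribute $O(1)$, because $g$ decays rapidly and $T(k,l)\ll B(l)\ll L$. The absolute values of the weights sum to $O(LG)$. Hence there are $k\in[K,30K]$ and $l\in[L,2L]$ with
\begin{equation*}
|T(k,l)|\gg L^{-1/2}N\log L\gg l^{1/2}k^{-1/3}\log k.
\end{equation*}
The right-hand side tends to infinity with $K$, whereas $B(l)/k\ll1$. Lemma \ref{lem:ET} now gives $|E(k,l)|\gg l^{1/2}k^{-5/6}\log k$. Finally, the choice $L=K^{5/6}/2$ yields $l\le k^{5/6}$ and $|E(k,l)|\gg\MT(k,l)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A. Acosta Reche, \emph{On the prime geodesic theorem}, arXiv:2610.01998.

\bibitem{BF} O. Balkanova and D. Frolenkov, \emph{On the mean value of symmetric square $L$-functions}, arXiv:1610.06331; Algebra Number Theory 12 (2018), 35--59.

\bibitem{BF2} O. Balkanova and D. Frolenkov, \emph{Convolution formula for the sums of generalized Dirichlet $L$-functions}, arXiv:1709.01365.

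\bibitem{BF3} O. Balkanova and D. Frolenkov, \emph{Non-vanishing of symmetric square $L$-functions in the weight aspect}, arXiv:2609.09942.

\bibitem{CI} J. B. Conrey and H. Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. (2) 151 (2000), 1175--1216.

\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995), 235--275.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{JS} J. Jung and N. T. Sardari, \emph{Asymptotic trace formula for the Hecke operators}, with an appendix by S. Marshall, arXiv:1808.04015.

\bibitem{J} M. Jutila, \emph{On the mean value of $L(1/2,\chi)$ for real characters}, Analysis 1 (1981), 149--161.

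\bibitem{K} R. Khan, \emph{Non-vanishing of the symmetric square $L$-function at the central point}, Proc. Lond. Math. Soc. (3) 100 (2010), 736--762.

\bibitem{KY} R. Khan and M. P. Young, \emph{Moments and hybrid subconvexity for symmetric-square $L$-functions}, J. Inst. Math. Jussieu 22 (2023), 2029--2073.

\bibitem{Liu} S. Liu, \emph{The first moment of central values of symmetric square $L$-functions in the weight aspect}, arXiv:1610.07652.

\bibitem{Ng} M.-H. Ng, \emph{Moments of automorphic $L$-functions}, PhD thesis, University of Hong Kong, 2016.

\bibitem{PY} I. Petrow and M. P. Young, \emph{The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound}, Duke Math. J. 172 (2023), 1879--1960.

\bibitem{ST} P. Sarnak and J. Tsimerman, \emph{On Linnik and Selberg's conjecture about sums of Kloosterman sums}, in: Algebra, arithmetic, and geometry, Vol. II, Progr. Math. 270, Birkh\"auser, 2009, 619--635.

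\bibitem{T} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Z} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, in: Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977, 105--169.

\end{thebibliography}

\end{document}
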